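# A short proof of the parametrix theorem for semi-linear boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen's parametrix theorem for semi-linear boundary problems is reproved, both in its axiomatic form and for elliptic systems in the full Besov and Lizorkin–Triebel scales. The axiomatic form follows because a certain set of parameters is open and closed. For elliptic systems, an arbitrarily small loss of smoothness turns the exact paralinearisation into a geometrically convergent double series, so that one estimate of a product of two dyadic blocks replaces the theory of paramultiplication. The theorem itself suffers no loss, and the length of the Neumann series is made explicit.

## 1. Introduction

This note concerns the regularity of a given solution $u$ of
$$\mathcal Au+Q(u)=f, \tag{1.1}$$
where $\mathcal A$ is a linear elliptic boundary problem and $Q$ is a quadratic term of lower order. Let $\widetilde{\mathcal A}$ be a left parametrix, so that $\mathcal R=I-\widetilde{\mathcal A}\mathcal A$ is smoothing. J. Johnsen [J08] wrote $Q(u)=-L_uu$ for a linear operator $L_u$, the exact paralinearisation, and derived the formula
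$$u=P^{(N)}(\widetilde{\mathcal A}f+\mathcal Ru)+T^Nu,\qquad T=\widetilde{\mathcal A}L_u,\quad P^{(N)}=\sum_{k<N}T^k. \tag{1.2}$$
His main theorem says that $P^{(N)}$ preserves each admissible space, while $T^N$ maps any admissible space into any other for large $N$. Hence $u$ is as regular as the linear theory predicts, even in spaces on which $Q$ is undefined.

The theorem has an axiomatic version [J08, Thm. 3.2] and a version for elliptic systems [J08, Thm. 7.6]. Both are proved below, as Theorems 3.1 and 5.1, and the two proofs are independent.

### 1.1. On the proofs

In [J08] the axiomatic version is obtained by continuous induction along a curve of parameters. Here it is only observed that $T$ maps each of two neighbouring spaces into the other. This also covers parameter domains that are connected but not path connected.

Most of the work in [J08] goes into the application to (1.1). It rests on the Exact Paralinearisation Theorem [J08, Thm. 5.7], which determines the precise order of $L_u$. That theorem uses the dyadic ball and corona criteria, a summation lemma and paraproduct estimates in two scales, followed by a discussion of cases. The identity $Q(u)=-L_uu$ is taken from the multiplication theory in [J95]. The survey [J03] relies on the same ingredients, and no other proof seems to be in the literature.

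The point of this note is that none of these tools is needed for the non-linear term. The order of $L_u$ is only required to be *strictly* below that of $\mathcal A$, so $\varepsilon$ derivatives may be given away. Each term of the series defining $L_u$ then has norm $O(2^{-\varepsilon j})$ in the target space (Lemma 4.1). Boundedness of $L_u$ follows from the triangle inequality, and $Q(u)=-L_uu$ from a rearrangement. The same $\varepsilon$ removes the sum exponents, the borderline cases and the difference between the two scales.

Apart from elementary embeddings, the proof uses only the inequalities of Hölder, Young and Nikol'skiĭ. The objects occurring in the statement are taken from the literature, as in [J08]: the linear parametrix, the extension operator and the definition of the product.

### 1.2. Earlier work

The axioms, the operator $L_u$ and the Neumann series are Johnsen's. Adding up the gains of $T$, as in Section 5, is sketched for a model problem in [J08, Sect. 1.3]. The sorting of products by frequency goes back to Peetre [P], Triebel [T] and Bony [B], and the inequalities combined in Lemma 4.1 also underlie the usual paraproduct estimates [Y, J95]. The topological step in Section 3 is the familiar one from the method of continuity. What is offered here is a shorter route through this material.

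Section 2 fixes notation, and Section 3 treats the axiomatic theorem. Products are estimated in Section 4, and elliptic systems follow in Section 5. Section 6, which the main theorem does not use, recovers the precise order and the pseudo-locality of $L_u$.

## 2. Preliminaries

### 2.1. Notation and spaces

Let $t_+=\max(t,0)$. Take $\Psi\in C^\infty(\mathbb R)$ with $\Psi(t)=1$ for $t\le\frac{11}{10}$ and $\Psi(t)=0$ for $t\ge\frac{13}{10}$. Set $\Phi_0(\xi)=\Psi(|\xi|)$ and $\Phi_j(\xi)=\Psi(2^{-j}|\xi|)-\Psi(2^{1-j}|\xi|)$ for $j\ge1$. The dyadic blocks of $v\in\mathcal S'(\mathbb R^n)$ are $v_j=\Phi_j(D)v$. The spectrum of $v_j$ lies in $|\xi|\le\frac{13}{10}2^j$, and for $j\ge1$ also in $|\xi|\ge\frac{11}{20}2^j$.

For $s\in\mathbb R$ and $0<p,q\le\infty$, the spaces $B^s_{p,q}$ and $F^s_{p,q}$ are defined by requiring $(2^{sj}v_j)$ to be in $\ell_q(L_p)$ and $L_p(\ell_q)$, respectively, with $p<\infty$ in the $F$-case. Either space is denoted by $E^s_{p,q}$. The definitions give
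$$B^{s+\varepsilon}_{p,\infty}\hookrightarrow E^s_{p,q}\hookrightarrow B^s_{p,\infty}\qquad(\varepsilon>0). \tag{2.1}$$
The space $B^s_{p,\infty}\hookrightarrow\mathcal S'$ is complete, and its quasi-norm raised to the power $\min(1,p)$ is subadditive.

Let $\Omega\subset\mathbb R^n$ be open, bounded and smooth, with boundary $\Gamma$. Let $V$ be a finite family of vector bundles over $\overline\Omega$ and $\Gamma$, with integer weights $\mathbf a=(a_\mu)$. Then $E^{s+\mathbf a}_{p,q}(V)$ is the direct sum of the spaces of $E^{s+a_\mu}_{p,q}$-sections over $\overline\Omega$ and $B^{s+a_\mu-1/p}_{p,q}$-sections over $\Gamma$; in the $F$-case $q$ is replaced by $p$ on $\Gamma$. The spaces $E^{s-\mathbf b}_{p,q}(V')$ are defined likewise. Since $\overline\Omega$ and $\Gamma$ are compact, the usual embeddings [T, 2.7.1, 3.3.1] give
$$E^{s+\mathbf a}_{p,q}(V)\hookrightarrow E^{t+\mathbf a}_{r,o}(V)\quad\text{if}\quad s-t>(\tfrac np-\tfrac nr)_+. \tag{2.2}$$

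### 2.2. Functions with compact spectrum

If $w\in\mathcal S'\cap L_r$ has spectrum in $|\xi|\le R$, Nikol'skiĭ's inequality [T, 1.3.2, 1.4.1] states that
$$\|w\|_p\le cR^{n/r-n/p}\|w\|_r,\qquad 0<r\le p\le\infty. \tag{2.3}$$
For a fixed $\varphi\in C_0^\infty(\mathbb R^n)$, $R=2^{j+2}$ and $0\le k\le j+2$, one also has the well-known estimate
$$\|\varphi(2^{-k}D)w\|_r\le c\,2^{(j-k)(n/r-n)_+}\|w\|_r. \tag{2.4}$$
For $r\ge1$ this is Young's inequality. For $r<1$, let $K$ be the convolution kernel of $\varphi(2^{-k}D)$. Then (2.3) gives
$$|K*w(x)|\le\|K(x-\cdot)w\|_1\le c\,2^{j(n/r-n)}\|K(x-\cdot)w\|_r .$$
Taking the $L_r$-norm in $x$ yields (2.4), since $\|K\|_r=c\,2^{-k(n/r-n)}$.

## 3. The abstract parametrix construction

### 3.1. The axioms

Fix $n\in\mathbb N$ and $d\in\mathbb R$. Parameters $z=(s,p)$ run through a set $\mathbb S\subset\mathbb R\times\,]0,\infty]$, topologised by the coordinates $(s,n/p)$. The hypotheses of [J08, Sect. 3.1] are as follows; cf Remark 3.2.

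**(I)** There are vector spaces $X_z=X^s_p$ and $Y^s_p$, and $X^s_p\subset X^t_r$ whenever $s-t\ge(\frac np-\frac nr)_+$.

**(II)** For $z\in\mathbb D(A)\subset\mathbb S$ there are linear maps $A\colon X^s_p\to Y^{s-d}_p$ and $\widetilde A\colon Y^{s-d}_p\to X^s_p$. The range of $\mathcal R=I-\widetilde AA$ lies in $X_w$ for every $w\in\mathbb D(A)$.

**(III)** For each $u\in X_{z_0}$ with $z_0\in\mathbb D(\mathcal N)$, the non-linear map $\mathcal N$ satisfies $\mathcal N(u)=-B_uu$. Here $B_u\colon X^s_p\to Y^{s-d+\delta(z)}_p$ is linear for all $z$ in a set $\mathbb D(B_u)\supset\mathbb D(\mathcal N)$.

**(IV)** The set $\mathbb D_u=\mathbb D(A)\cap\mathbb D(B_u)$ is connected.

**(V)** One has $(s+\delta(z),p)\in\mathbb D(A)$ for $z\in\mathbb D_u$, and $\delta$ has a positive infimum on each compact subset of $\mathbb D_u$.

The spaces of each scale lie in a common vector space, and each of $A$, $\widetilde A$, $B_u$ is consistently defined on the intersection of any two of its domains. No continuity is assumed.

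### 3.2. The Parametrix Theorem

**Theorem 3.1.** *Assume* (I)–(V), *and let $u\in X_{z_0}$ with $z_0=(s_0,p_0)\in\mathbb D(A)\cap\mathbb D(\mathcal N)$. Put $T=\widetilde AB_u$ and $P^{(N)}=\sum_{k<N}T^k$.*

1. *Each $P^{(N)}$ maps $X_z$ linearly into itself for all $z\in\mathbb D_u$. For any $z',z''\in\mathbb D_u$, the operator $T^N$ maps $X_{z'}$ into $X_{z''}$ for all sufficiently large $N$.*
2. *If $Au+\mathcal N(u)=f$ in $Y^{s_0-d}_{p_0}$, and $f\in Y^{t-d}_r$ for some $(t,r)\in\mathbb D_u$, then $u=P^{(N)}(\widetilde Af+\mathcal Ru)+T^Nu$ for every $N$, and $u\in X^t_r$.*

*Proof.* By (II), (III) and (V), $T$ maps $X^s_p$ linearly into $X^{s+\delta(z)}_p$ for $z=(s,p)\in\mathbb D_u$. So if also $w=(t,r)\in\mathbb D_u$, then (I) gives
$$|s-t|+|\tfrac np-\tfrac nr|\le\delta(z)\ \Longrightarrow\ TX_z\subset X_w. \tag{3.1}$$
The case $w=z$ proves the claim on $P^{(N)}$. It also shows that $z'$ belongs to
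$$G=\{\,z\in\mathbb D_u\mid T^NX_{z'}\subset X_z\text{ for all large }N\,\}.$$

Let $z_k\to z$ in $\mathbb D_u$. These points form a compact set together with $z$, so $\delta$ has a positive lower bound on them. For large $k$, (3.1) therefore gives both $TX_{z_k}\subset X_z$ and $TX_z\subset X_{z_k}$, whence $z_k\in G$ if and only if $z\in G$. Thus $G$ and its complement are closed in $\mathbb D_u$, and $G=\mathbb D_u$ by (IV).

In (2), application of $\widetilde A$ to $Au-B_uu=f$ gives $u=v+Tu$, where $v=\widetilde Af+\mathcal Ru\in X_{z_0}\cap X^t_r$. Repeated substitution yields $u=P^{(N)}v+T^Nu$. By (1), both terms are in $X^t_r$ for large $N$. ∎

**Remark 3.2.** Two conventions used in the proof in [J08] have been made explicit. First, the equation is read in $Y^{s_0-d}_{p_0}$. This is automatic if the $Y$-spaces decrease with $s$, and unnecessary if $\widetilde A$ is the restriction of a single linear map.

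Secondly, [J08] lists three cases of (I), namely the simple, Sobolev and finite-measure embeddings, and then uses their composite (I); cf Figure 1 there. The two formulations are equivalent when $\mathbb S=\mathbb R\times J$. For general $\mathbb S$ the composite reading is necessary. Indeed, on $\mathbb S=\{p\ge n,\ s-\frac n{2p}\in\mathbb N_0\}$ the three cases never relate different values of $p$. One could then take $X^s_p=Y^s_p=\mathbb Ce_p$ with independent vectors $e_p$, $d=0$, $\delta=1$, $A=\widetilde A=I$ on $\mathbb S$ and $B_u=-\mathcal N=I$ on the segment $s=\frac n{2p}$, and (1) would fail.

## 4. Operators of product type

### 4.1. Products of dyadic blocks

Throughout this subsection $v\in B^\alpha_{p_0,\infty}(\mathbb R^n)$ and $g\in B^\beta_{p,\infty}(\mathbb R^n)$, where $0<p_0,p\le\infty$ and
$$\theta:=\alpha+\beta-(\tfrac n{p_0}+\tfrac np-n)_+>0. \tag{4.1}$$
Set $\rho=(\frac n{p_0}-\alpha)_+$. The next lemma is the only non-linear estimate needed.

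**Lemma 4.1.** *For $0<\varepsilon\le\theta$ and $i\le j+1$,*
$$\|v_ig_j\|_{B^{\beta-\rho-\varepsilon}_{p,\infty}}\le c\,2^{-\varepsilon j}\,\|v\|_{B^\alpha_{p_0,\infty}}\|g\|_{B^\beta_{p,\infty}},$$
*with $c$ independent of $i$, $j$, $v$ and $g$.*

*Proof.* Let both norms on the right equal $1$. The spectrum of $v_ig_j$ lies in $|\xi|\le2^{j+2}$, so the block $(v_ig_j)_k$ vanishes for $k>j+2$. It suffices to show that
$$2^{k(\beta-\rho)}\|(v_ig_j)_k\|_p\le c\,2^{-\theta(j-k)}\qquad(k\le j+2), \tag{4.2}$$
because $2^{-\varepsilon k-\theta(j-k)}\le4^\theta2^{-\varepsilon j}$ for such $k$.

If $i\le j-2$, the spectrum also lies in $|\xi|\ge2^j/5$, so only $|k-j|\le2$ occurs. By (2.3), $\|v_i\|_\infty\le c\,2^{i(n/p_0-\alpha)}\le c\,2^{j\rho}$. Hence (2.4) gives $\|(v_ig_j)_k\|_p\le c\,2^{j(\rho-\beta)}$, which is (4.2).

If $|i-j|\le1$, put $\frac1r=\frac1{p_0}+\frac1p$. Hölder's inequality gives $\|v_ig_j\|_r\le c\,2^{-j\alpha}\|g_j\|_p$, so by (2.4),
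$$2^{k(\alpha+\beta)}\|(v_ig_j)_k\|_r\le c\,2^{-\theta(j-k)}\,2^{j\beta}\|g_j\|_p. \tag{4.3}$$
By (2.3), passing from $L_r$ to $L_p$ costs a factor $c\,2^{kn/p_0}$. Since $\frac n{p_0}-\rho\le\alpha$, this proves (4.2). ∎

As in [J95, J08], the product of two distributions is
$$\pi(v,g)=\lim_{m\to\infty}\psi(2^{-m}D)v\cdot\psi(2^{-m}D)g .$$
The limit is required to exist in $\mathcal D'$, with the same value, for all $\psi\in C_0^\infty$ equal to $1$ near the origin.

**Corollary 4.2.** *For each integer $h\le1$ and each $\varepsilon>0$, the series*
$$M_h(v,g)=\sum_{i\le j+h}v_ig_j$$
*converges unconditionally in $B^{\beta-\rho-\varepsilon}_{p,\infty}$ and defines a bounded bilinear map into this space. Moreover, $\pi(v,g)$ exists, and*
$$\pi(v,g)=M_1(v,g)+M_{-2}(g,v). \tag{4.4}$$

*Proof.* One may assume $\varepsilon\le\theta$. The first claim follows from the lemma, as $\sum_j(j+2)2^{-\varepsilon j\min(1,p)}<\infty$. Since (4.1) is symmetric in the two factors, $M_{-2}(g,v)$ converges too, in the corresponding space.

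Each $v_ig_j$ occurs exactly once on the right of (4.4). So (4.4) holds, with the pointwise product on the left, for $\psi(2^{-m}D)v$ and $\psi(2^{-m}D)g$, which have finitely many non-zero blocks. For some $C=C(\psi)$, the operator $\psi(2^{-m}D)$ fixes the blocks of index below $m-C$ and annihilates those above $m+C$; on the others it is uniformly bounded by (2.4). Hence each term of the two series is eventually constant in $m$, and Lemma 4.1 gives majorants independent of $m$. Dominated convergence yields (4.4). ∎

### 4.2. The exact paralinearisation

Let $B$ be of product type $(d_0,d_1,d_2)$ compatibly with $(\mathbf a,\mathbf b)$, where $d_0\le d_1$; cf [J08, Def. 7.3]. This means that $B$ only involves the bundles over $\overline\Omega$, and that in each chart $U$ a component of $B(v,w)$ of weight $b$ is a finite sum of terms
$$P_2\,\pi_U(P_0v^{\mu},P_1w^{\nu}).$$
Here $v^\mu$, $w^\nu$ are components of weights $a_\mu$, $a_\nu$, and $P_0$, $P_1$, $P_2$ are differential operators with constant coefficients, of orders $d_0+a_\mu$, $d_1+a_\nu$, $d_2+b$. The product $\pi_U$ is the above limit taken in $\mathcal D'(U)$, for arbitrary extensions of the factors [J95, Def. 7.1].

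Let $\ell$ be Rychkov's extension operator from $U$ to $\mathbb R^n$, which is bounded on all the spaces $E^s_{p,q}$ [R]. By a partition of unity, $B$ is a finite sum
$$B(v,w)=\sum\Lambda_2\,\pi(\Lambda_0v,\Lambda_1w), \tag{4.5}$$
where $\Lambda_0v=P_0\ell v^\mu$ and $\Lambda_1w=P_1\ell w^\nu$, while $\Lambda_2$ is $P_2$ followed by restriction, a cut-off and the inverse trivialisation. For all $(s,p,q)$ these are bounded maps
$$\Lambda_k\colon E^{s+\mathbf a}_{p,q}(V)\to E^{s-d_k}_{p,q}(\mathbb R^n)\ \ (k=0,1),\qquad \Lambda_2\colon E^s_{p,q}(\mathbb R^n)\to E^{s-d_2-\mathbf b}_{p,q}(V'). \tag{4.6}$$

The exact paralinearisation of $Q(u)=B(u,u)$ is
$$L_ug=-\sum\Lambda_2\bigl(M_1(\Lambda_0u,\Lambda_1g)+M_{-2}(\Lambda_1u,\Lambda_0g)\bigr). \tag{4.7}$$
In each chart this is [J08, Def. 5.3], since in the notation used there $M_1=\pi_1+\pi_2$ and $M_{-2}(v,g)=\pi_3(g,v)$. The main theorem uses only (4.5) and (4.6), so the manner of gluing is immaterial. For instance, the partition of unity may be placed in $\Lambda_1$, if $\Lambda_2$ contains a cut-off equal to $1$ near its support.

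For $u\in E^{s_0+\mathbf a}_{p_0,q_0}(V)$, with arbitrary parameters, set
$$\mathbb D(L_u)=\{\,(s,p)\mid s+s_0>d_0+d_1+(\tfrac np+\tfrac n{p_0}-n)_+\,\},\qquad \omega_0=d_2+d_1+(\tfrac n{p_0}-s_0+d_0)_+ .$$

**Proposition 4.3.** *For $\omega>\omega_0$, $(s,p)\in\mathbb D(L_u)$ and every $q$, the operator*
$$L_u\colon E^{s+\mathbf a}_{p,q}(V)\to E^{s-\omega-\mathbf b}_{p,q}(V')$$
*is bounded. If $(s_0,p_0)\in\mathbb D(L_u)$, then $Q(u)$ is defined and equals $-L_uu$.*

*Proof.* Use (2.1), (4.6) and Corollary 4.2, with $(\alpha,\beta)$ equal to $(s_0-d_0,s-d_1)$ and to $(s_0-d_1,s-d_0)$. In both cases (4.1) says that $(s,p)\in\mathbb D(L_u)$. Up to an arbitrarily small loss, the two terms in (4.7) then have the orders
$$\omega_0\qquad\text{and}\qquad d_2+d_0+(\tfrac n{p_0}-s_0+d_1)_+\le\omega_0 .$$
The last assertion is (4.4). ∎

Since the series converge in $\mathcal S'$, the value of $L_ug$ does not depend on the space in which $g$ is considered.

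## 5. Semi-linear elliptic systems

Let $\mathcal A$ be an injectively elliptic Green operator from $V$ to $V'$ in the Boutet de Monvel calculus, of order $d$ and class $\kappa$ relative to $(\mathbf a,\mathbf b)$. Put
$$\mathbb D_\kappa=\{\,(s,p)\mid s>\kappa+\max(\tfrac1p-1,\tfrac np-n)\,\}.$$
The linear theory [J96, Thm. 5.2], which extends that of Grubb [G], provides left parametrices of order $-d$ and class $\kappa-d$. For any such $\widetilde{\mathcal A}$, all $(s,p)\in\mathbb D_\kappa$ and all $q$, the maps
$$\mathcal A\colon E^{s+\mathbf a}_{p,q}(V)\to E^{s-d-\mathbf b}_{p,q}(V'),\qquad\widetilde{\mathcal A}\colon E^{s-d-\mathbf b}_{p,q}(V')\to E^{s+\mathbf a}_{p,q}(V) \tag{5.1}$$
are bounded and consistently defined, and $\mathcal R=I-\widetilde{\mathcal A}\mathcal A$ has range in $C^\infty(V)$.

**Theorem 5.1.** *Let $\mathcal A$, $\widetilde{\mathcal A}$ be as above and $Q$ as in Section 4.2. Let $u\in E^{s_0+\mathbf a}_{p_0,q_0}(V)$, where*
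$$(s_0,p_0)\in\mathbb D_\kappa,\qquad s_0>\tfrac{d_0+d_1}2+(\tfrac n{p_0}-\tfrac n2)_+,\qquad\omega_0<d. \tag{5.2}$$
*Put $T=\widetilde{\mathcal A}L_u$, $P^{(N)}=\sum_{k<N}T^k$ and $\mathbb D_u=\mathbb D_\kappa\cap\mathbb D(L_u)$. Then the following holds for arbitrary sum exponents.*

1. *Each $P^{(N)}$ is bounded on $E^{s+\mathbf a}_{p,q}(V)$ for all $(s,p)\in\mathbb D_u$.*
2. *For $(s_1,p_1),(s_2,p_2)\in\mathbb D_u$, the map $T^N\colon E^{s_1+\mathbf a}_{p_1,q_1}(V)\to E^{s_2+\mathbf a}_{p_2,q_2}(V)$ is bounded whenever*
$$N(d-\omega_0)>s_2-s_1+(\tfrac n{p_1}-\tfrac n{p_2})_+. \tag{5.3}$$
3. *If $u$ solves* (1.1) *with $f\in E^{t-d-\mathbf b}_{r,o}(V')$ and $(t,r)\in\mathbb D_u$, then* (1.2) *holds for every $N$, and $u\in E^{t+\mathbf a}_{r,o}(V)$.*

The conditions (5.2) describe exactly the domain $\mathbb D(\mathcal A,Q)$ in [J08, Thm. 7.6].

*Proof.* Let $0<\delta<d-\omega_0$. If $(s,p)$ is in $\mathbb D_u$, so is $(s+\delta,p)$. Proposition 4.3 with $\omega=d-\delta$, followed by (5.1), therefore shows that
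$$T\colon E^{s+\mathbf a}_{p,q}(V)\to E^{s+\delta+\mathbf a}_{p,q}(V)$$
is bounded for every $(s,p)\in\mathbb D_u$. This proves (1), and shows that $T^N$ gains $N\delta$ derivatives. For $\delta$ close to $d-\omega_0$, (2) follows from (2.2).

By (5.2), $(s_0,p_0)\in\mathbb D_u$. So (1.1) reads $\mathcal Au-L_uu=f$, with both terms on the left in $E^{s_0-d-\mathbf b}_{p_0,q_0}(V')$. Application of $\widetilde{\mathcal A}$ gives $u=\widetilde{\mathcal A}f+\mathcal Ru+Tu$, and repeated substitution gives (1.2). By (5.1), (1) and (2), both terms on the right of (1.2) lie in $E^{t+\mathbf a}_{r,o}(V)$ for large $N$. ∎

**Example 5.2.** Let $u\in H^1(\overline\Omega)$ solve the Dirichlet problem for $-\Delta u+u\partial_1u=f$ in dimension $n=3$. Then $d=2$ and $\omega_0=\frac32$. For $0<\gamma<1$, (5.3) shows that the remainder $T^Nu$ is in $C^{2+\gamma}(\overline\Omega)$ when $N>5+2\gamma$. Hence seven terms of the Neumann series suffice for Schauder regularity.

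## 6. Final remarks

### 6.1. The precise order of $L_u$

For completeness, the endpoint $\omega=\omega_0$ in [J08, Thm. 5.7] is deduced along standard lines. In the $F$-case this takes two classical results that were avoided above.

The first is the multiplier theorem [T, Thm. 1.6.3]. It implies that for $|l|\le2$ the map $(w^j)_{j\ge2}\mapsto(\Phi_{j+l}(D)w^j)_{j\ge2}$ is bounded in $L_p(\ell_q)$, $p<\infty$, on sequences for which $w^j$ has spectrum in $|\xi|\le2^{j+2}$. In $\ell_q(L_p)$ the same follows from (2.4).

The second consists of the embeddings of Franke [F] and Jawerth [Ja]:
$$B^{s''}_{p'',p}\hookrightarrow F^s_{p,q}\hookrightarrow B^{s'}_{p',p}\quad\text{for}\quad p''<p<p'\le\infty,\quad s''-\tfrac n{p''}=s-\tfrac np=s'-\tfrac n{p'}. \tag{6.1}$$

**Proposition 6.1.** *When all spaces belong to the same scale, Proposition 4.3 holds with $\omega=\omega_0$, except possibly if $s_0-d_0=n/p_0$ and, in addition, $q_0>1$ ($B$-case) or $p_0>1$ ($F$-case).*

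*Proof.* Let $v\in E^\alpha_{p_0,q_0}$ and $g\in E^\beta_{p,q}$ satisfy (4.1). Call $\alpha$ exceptional if $\alpha=n/p_0$ and $q_0>1$, respectively $p_0>1$. For non-exceptional $\alpha$,
$$\|v_0+\dots+v_j\|_\infty\le c\,2^{j\rho}.$$
Indeed, for $\alpha\ne n/p_0$ one sums a geometric series, and otherwise $v\in B^0_{\infty,1}$ by (2.3) or (6.1). The $k$th block of $M_{-2}(v,g)$ is $\sum_{|j-k|\le2}\Phi_k(D)((v_0+\dots+v_{j-2})g_j)$. So the multiplier estimate shows that $M_{-2}(v,\cdot)$ is bounded $E^\beta_{p,q}\to E^{\beta-\rho}_{p,q}$.

Next let $S=(M_1-M_{-2})(v,\cdot)$, which consists of the terms with $|i-j|\le1$. Raise (4.3) to the power $\lambda=\min(1,r,q)$ and sum over $i$ and $j$. Convolution with $(2^{-\theta\lambda l})_{l\ge-2}$ is bounded on $\ell_{q/\lambda}$, so $S$ is bounded
$$B^\beta_{p,q}\to B^{\alpha+\beta}_{r,q}\hookrightarrow B^{\beta-\rho}_{p,q}.$$
In the $F$-case $p_0<\infty$. Take $p'>p$, and define $\beta'$, $r'$ by $\beta'-\frac n{p'}=\beta-\frac np$ and $\frac1{r'}=\frac1{p_0}+\frac1{p'}$. For $p'$ close to $p$, condition (4.1) persists and $r'<p$. Then (6.1) gives
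$$F^\beta_{p,q}\hookrightarrow B^{\beta'}_{p',p}\xrightarrow{\ S\ }B^{\alpha+\beta'}_{r',p}\hookrightarrow F^{\alpha+\beta-n/p_0}_{p,q}\hookrightarrow F^{\beta-\rho}_{p,q}.$$

Thus no loss occurs in the proof of Proposition 4.3 for non-exceptional $\alpha$. By assumption $s_0-d_0$ is not exceptional. If $s_0-d_1$ is, then $d_0<d_1$, and the second term in (4.7) has order $d_2+d_0+\varepsilon\le\omega_0$ for small $\varepsilon$. ∎

### 6.2. Pseudo-locality

The improvements in subregions in [J08, Thm. 7.8] also require $L_u$ to be pseudo-local in $\Omega$. In [J08] this is shown by factoring $L_u$ through a pseudo-differential operator of type $1,1$. It can instead be read off from the series.

Let $v$, $g$ be as in Section 4.1, with $g$ smooth in an open set $O$. For a compact $K\subset O$, take $\chi\in C_0^\infty(O)$ equal to $1$ near $K$. Then
$$g_j(x)=(\chi g)_j(x)+\langle g,(1-\chi)\check\Phi_j(x-\cdot)\rangle .$$
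Both terms and all their derivatives are $O(2^{-jN})$ on $K$ for every $N$. For the first term this holds because $\chi g\in\mathcal S$. For the second, $|x-y|\ge c(1+|y|)$ when $x\in K$ and $y\in\operatorname{supp}(1-\chi)$, so every Schwartz seminorm of the test function and of its $x$-derivatives has this decay.

On the other hand, Bernstein's inequality gives $\|D^\gamma v_i\|_\infty\le c\,2^{i(\rho+|\gamma|)}$. Hence $\sum_{i\le j+h}v_ig_j$ converges in $C^\infty(O)$. The operators $\Lambda_k$ act locally inside each chart, so (4.7) shows that $\operatorname{sing\,supp}L_ug\subset\operatorname{sing\,supp}g$ in $\Omega$.
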